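\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ket}[1]{\left|#1\right>}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{Discrete time crystal with infinite lifetime in a uniform dissipative Rydberg gas with finite-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dissipative Rydberg lattice gas has a discrete time-crystalline phase in two and more dimensions. The atoms are identical, occupy a Bravais lattice and interact through a static step potential of large but finite range. They are driven by one uniform pulsed laser, and spontaneous emission is the only dissipation. Starting from the atomic ground state, the Rydberg density oscillates with twice the period of the drive for a time at least exponential in the linear size of the system. This remains true under all sufficiently weak local Lindbladian perturbations, which may depend on position and time and need not respect any symmetry. The order is protected by an intermediate, non-oscillating state, through which out-of-phase droplets are removed in two stages. The proof treats the full quantum master equation at fixed interaction range.
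\end{abstract}

\maketitle

\textit{Introduction ---}
A discrete time crystal (DTC) responds to a drive of period $T$ with rigid oscillations whose period is a multiple of $T$~\cite{Khemani,Else,Zaletel}. Gambetta \emph{et al.}~\cite{Gambetta} proposed that an open quantum system can do so without disorder or microscopic symmetry, if the drive exchanges two metastable states. Their example was a Rydberg gas subject to spontaneous emission. They found persistent oscillations in mean-field theory, a lifetime growing roughly as $N^{1/2}$ for $N\le28$ fully connected atoms, and a saturating lifetime in a chain. They conjectured that such phases also exist in low dimensions. The difficulty is that, with interactions of finite range, fluctuations create out-of-phase droplets of every size, and the dynamics has to remove all of them.

Work on finite-dimensional systems has mostly met this difficulty by building error correction into the model. Toom's cellular automaton~\cite{Toom} yields stable periodic states of classical stochastic systems~\cite{Bennett,Gielis}. It has been embedded in a lattice of Langevin oscillators, for which the required bound on error correlations was tested numerically~\cite{Machado}. For quantum spins in two dimensions there is numerical evidence of DTCs stabilized by five-spin majority jump operators~\cite{Lazarides} or by measurement and feedback~\cite{McGinley}. Rigorous results have followed from fault tolerance. A self-simulating dissipative quantum automaton can run a stable clock~\cite{Dunnweber}, and classical automata can be lifted to quantum memories with engineered Floquet Lindbladians~\cite{Drechsler}. These constructions do not apply to the model of Ref.~\cite{Gambetta}, where the dissipation acts on single atoms, the interactions are reciprocal and all sites are equivalent.

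Here we prove that this model nevertheless has a DTC phase in every dimension $d\ge2$, for a step potential of finite range and a suitable sequence of global pulses. The lifetime is infinite in the thermodynamic limit, taken with all other parameters fixed, and the phase is stable against coherent and incoherent perturbations. No ancillas, sublattices, local addressing, measurements or engineered reservoirs are used. We are not aware of an earlier proof for a uniform spin lattice with only pair interactions, single-site decay and a global drive. The main text describes the mechanism and states the result. The complete proof is in the Supplemental Material.

\textit{DTCs from an intermediate state ---}
We measure lengths in units comparable to the interaction range. Let $\sK=-\sK\subset\mathbb{R}^d$ be a convex body and $\Lambda$ a lattice. The neighbors of site $k$ form the set $k+\sN$, where $\sN=(\Lambda\cap\sK)\setminus\{0\}$ has $\nu$ elements. A bar denotes the average over them, $\bar X_k=\nu^{-1}\sum_{p\in k+\sN}X_p$. With $R$ a large integer, we consider two geometries:
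\begin{itemize}
\item[(A)] $\Lambda=R^{-1}\Z^d$ with $d\ge2$, and $\sK$ is not an ellipsoid. The simplest case is the square $\sK=[-1,1]^2$.
\item[(B)] $\Lambda=R^{-1}\Z\times\Z$, and $\sK$ is the disc of radius $5/4$. This is an isotropic potential on a rectangular lattice.
\end{itemize}

Both are symmetric under inversion, which obstructs the usual route to stability. Inversion combined with a time shift by $T$ maps a flat wall between the two oscillation phases to a wall of the same kind with the opposite velocity. Neither phase can therefore invade the other in a preferred direction (see also Refs.~\cite{Bennett,Lake}). We avoid this obstruction by letting the wall split into two.

Consider a classical field updated in steps $s=0,1,\dots$ by
\begin{equation}\label{eq:map}
u_k(s+1)=\frac1\nu\sum_{p\in k+\sN}f_j\big(u_p(s)\big),\qquad j=s \bmod M .
\end{equation}
In the relevant range of $u$, each $f_j$ is a smooth odd staircase, close to $\mathrm{sgn}(u)$ for $|u|>\theta_j$ and close to $0$ for $|u|<\theta_j$. There are three stable uniform states, $u\approx+1,0,-1$. Reversing the sign of $u$ after every $M$ steps turns the outer two into a period-doubled orbit.

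Let $\mu$ be the limit as $R\to\infty$ of the uniform distribution on $\sN$. For a linear form $\ell$, define the quantile $Q_\ell(\theta)=\inf\{x:\mu(\ell\le x)\ge\theta\}$. In step $j$, a flat wall $\ell=\text{const}$ between a region with $u\approx\pm1$ and one with $u\approx0$ moves into the former by about $Q_\ell(\theta_j)$. We choose the thresholds so that, for two forms $\ell_1$ and $\ell_2$,
\begin{equation}\label{eq:squeeze}
\sum_{j=0}^{M-1}Q_{\ell_2}(\theta_j)>0>\sum_{j=0}^{M-1}Q_{\ell_1}(\theta_j).
\end{equation}
For the square one can take $M=3$, $\theta=(\frac1{16},\frac34,\frac34)$, $\ell_2=x$ and $\ell_1=x+y$. The two sums are then $1/8$ and $2-3/\sqrt2\approx-0.12$. Such a choice exists in all the geometries above.

A droplet of $-1$ in a background of $+1$ now disappears in two stages. First, the strip $|\ell_2|\le\text{const}$ containing it narrows at constant speed, leaving a finite droplet of $0$. Second, the strip $|\ell_1|\le\text{const}$ containing this new droplet narrows in turn. The total time is linear in the initial size, and the argument is unchanged when $+1$ and $-1$ are exchanged. For two states, stabilization by orientation-dependent wall velocities goes back to Toom~\cite{Toom}. It also underlies generic coexistence in the quadratic contact process~\cite{Liu} and the squeezing codes of Ref.~\cite{Lake}. The third state makes it compatible with period doubling and inversion symmetry.

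\textit{Dissipative Rydberg model ---}
We place one atom on each site of $\Lambda$ in a periodic box of integer side $L$. Its ground and Rydberg states are $\ket{\downarrow}$ and $\ket{\uparrow}$, and $n_k=(1+\sigma^z_k)/2$. As in Ref.~\cite{Gambetta}, the state obeys $\partial_t\rho=-i[H(t),\rho]+\sD[\rho]$, with
\begin{align}
H(t)&=\sum_k\big[\Omega_x(t)\sigma^x_k+\Omega_y(t)\sigma^y_k+\Delta n_k\big]\nonumber\\
&\quad+\sum_{k\ne p}V_{kp}n_kn_p,\label{eq:H}\\
\sD[\rho]&=\Gamma\sum_k\Big[\sigma^-_k\rho\,\sigma^+_k-\tfrac12\{n_k,\rho\}\Big].\label{eq:D}
\end{align}
We take $V_{kp}=J/2$ for $k-p\in\sN$ and $V_{kp}=0$ otherwise. This is the constant coupling of the fully connected model, cut off at a finite distance. The values of $J>0$ and $\Gamma>0$ are arbitrary.

We allow an additional term $\sum_X\delta\sL_X(t)$ in the generator. Each $\delta\sL_X$ acts on a set $X$ of diameter at most $r$, where $r$ is any fixed number not smaller than the radius of $\sK$. It is either of Lindblad form (a Hamiltonian term is a special case) or a change of one atom's decay rate to another non-negative value. The strength of the perturbation is
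\begin{equation}\label{eq:eta}
\eta=\sup_{k,m}\sum_{X\ni k}\int_{mT}^{(m+1)T}\|\delta\sL_X(t)\|_\diamond\,dt,
\end{equation}
with $\|\cdot\|_\diamond$ the diamond norm. Examples are pulse errors, disordered detunings and couplings, dephasing, thermal excitation and spin exchange.

\textit{Pulse protocol ---}
The protocol makes $\bar\sigma^z_k/a$ follow Eq.~\eqref{eq:map}, where $a$ is a small amplitude. We take the staircases to be sine polynomials,
\begin{equation}\label{eq:f}
f_j(u)=\sum_{l=1}^Kc_{jl}\sin(l\pi u/2).
\end{equation}
With $q$ a second small number, we set
\begin{equation}\label{eq:par}
\tau=\frac{\ln(1/q)}{\Gamma},\quad \tau'=\frac{\pi}{J\nu q^2a},\quad \Delta=-J\nu q\Big(1-\frac q2\Big).
\end{equation}
A pulse of angle $\alpha$ about $x$ is a short interval in which $2\int\Omega_x\,dt=\alpha$, and likewise for $y$. During a wait, $\Omega_x=\Omega_y=0$. Step $j$ has three parts:
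\begin{itemize}
\item[(i)] Wait for a time $\tau$, apply a $\pi$ pulse about $x$, and wait for $\tau$ again.
\item[(ii)] For $l=K,K-1,\dots,1$, apply a pulse of angle $ac_{jl}$ about $y$ and then wait for $\tau'$.
\item[(iii)] Apply a $\pi/2$ pulse about $x$.
\end{itemize}
One period consists of the steps $j=0,\dots,M-1$, followed by a $\pi$ pulse about $x$. Interactions and decay act at all times.

Part (i) brings the atoms close to $\ket{\downarrow}$, while the random emission times of their neighbors destroy the collective transverse polarization. A weak trace of the input $\bar\sigma^z_k=au_k$ survives in the populations. Through the interaction it sets the precession angle of atom $k$ during a time $\tau'$ to $-\pi u_k/2$. The weak pulses of part (ii) then add up to a polarization $af_j(u_k)$ along $y$, as in small-angle selective excitation in magnetic resonance~\cite{Pauly}. They change the populations only at order $a^2$, so they hardly disturb the field that they probe. Part (iii) turns the result back into a population.

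\textit{Lifetime and rigidity ---}
We can now state the result.

\textbf{Theorem.} \emph{Fix a geometry of type (A) or (B), a range $r$, and $J,\Gamma>0$. There are $M$, $c_{jl}$, $q$, $a>0$ and $R_0$ such that the following holds for every $R\ge R_0$, with pulses of sufficiently short but nonzero duration. There are $\eta_0>0$ and $L_0$ such that, for all $L\ge L_0$ and all perturbations with $\eta\le\eta_0$, the evolution from $\ket{\downarrow\cdots\downarrow}$ satisfies}
\begin{equation}\label{eq:main}
\big|\av{\bar\sigma^z_k(mT)}-(-1)^ma\big|\le\frac a{10}
\end{equation}
\emph{for every atom $k$ and all integers $1\le m\le\rme^{L}$.}

The drive, the amplitude and the tolerance $\eta_0$ do not depend on $L$. For $N$ atoms the lifetime is therefore at least $T\exp(cN^{1/d})$ with $c>0$. In the infinite-volume dynamics~\cite{Nachtergaele}, Eq.~\eqref{eq:main} holds for all $m\ge1$. If the perturbation is $T$-periodic, the state reached at time $T$ is an initial condition that oscillates forever in antiphase with the first one. Time-translation symmetry is thus spontaneously broken.

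The proof follows the record of emitted photons, which is a classical random field. The record is only a tool, and nothing has to be detected. We first show that it obeys Eq.~\eqref{eq:map} locally, up to a small error and with high probability, whatever the entangled state of the atoms. We then show that violations at $n$ given places have a probability exponentially small in $n$, even in the presence of coherent perturbations. This is the counterpart, for the present model, of the error condition tested in Ref.~\cite{Machado}. Finally, a contour argument based on Eq.~\eqref{eq:squeeze} shows that such violations cannot destroy the order. Large $R$ serves only to make the violations rarer than a fixed threshold.

The same proof shows that, without the last $\pi$ pulse of the period, the two states $\bar\sigma^z\approx\pm a$ are separately stable. The protocol therefore has the structure proposed in Ref.~\cite{Gambetta}, with a bistable evolution followed by a rotation that exchanges the two states. Here the bistable evolution is itself pulsed.

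\textit{Conclusions ---}
Pair interactions of finite range, spontaneous emission and a uniform laser suffice for a DTC with infinite lifetime in two dimensions. This establishes, in the Rydberg model of Ref.~\cite{Gambetta}, the low-dimensional phase anticipated there. It does not settle whether the two-segment drive of that work suffices, or whether every metastable Lindbladian can be driven into such a phase. The theorem is an existence result: we have not estimated $R_0$, and the values of $a$ and $\eta_0$ given by the proof are small. Nearest-neighbor couplings, power-law tails and isotropic potentials on the square lattice are not covered, and are natural next cases.

\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

This Supplemental Material contains the proof of the Theorem. The parameters are chosen in the following order: the thresholds $\theta_j$, a margin $\delta$, the functions $f_j$, then $q$, $a$, a cell size $\varepsilon$, then $R$, and finally $\eta_0$, the pulse duration and $L_0$. The letter $C$ denotes constants that may depend on the geometry, on $r,J,\Gamma$ and on the parameters chosen before $R$. They do not depend on $R$, $L$, position, time or the state. The symbol $o(1)$ refers to $R\to\infty$ and is uniform in $L$, position, time and the state. Constants $C_R$ may also depend on $R$. We always take $L$ larger than a suitable constant.

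\section{Choice of the thresholds}

Let $g=(1/R,0,\dots,0)$. For large $R$ and every lattice vector $g'$ of length $1/R$,
\begin{equation}\label{S:geo}
|\sN\triangle(\sN+g')|\le C_0\nu/R,\qquad
\big|[\sN\triangle(\sN+ig)]\setminus\{0,ig\}\big|\ge i\quad(1\le i\le\sqrt R),
\end{equation}
where $C_0$ depends only on the geometry. For the first bound, note that $O(\nu/R)$ lattice lines parallel to $g'$ meet $\sK$, each in an interval. For the second, take the $i$ sites just beyond the end of $\sN$ on the first axis.

\textbf{Lemma 1.} \emph{There are $\theta_j\in(0,1)$ and linear forms $\ell_1,\ell_2$ satisfying Eq.~\eqref{eq:squeeze}, with $Q_{\ell_1}$ and $Q_{\ell_2}$ continuous at each $\theta_j$ and $1-\theta_j$.}

\emph{Proof.} Since $\mu$ is even, $Q_\ell(1-\theta)=-Q_\ell(\theta)$ at points of continuity.

In geometry (A), $\mu$ is uniform on $\sK$. For $\ell\ne0$, the function $Q_\ell$ is continuous on $(0,1)$ and positive on $(\frac12,1)$. Suppose that $Q_\ell(\beta)/Q_\ell(\beta')$ were independent of $\ell$ for all $\beta,\beta'\in(\frac12,1)$. Then all one-dimensional marginals of $\mu$ would agree up to scale. In coordinates where the covariance of $\mu$ is the identity, the marginals along all unit vectors would coincide. The characteristic function of $\mu$ would be radial, so $\sK$ would be an ellipsoid. Hence there are $\ell_1,\ell_2,\beta,\beta'$ and positive integers $M',M''$ with
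\[
\frac{Q_{\ell_2}(\beta)}{Q_{\ell_2}(\beta')}>\frac{M''}{M'}>\frac{Q_{\ell_1}(\beta)}{Q_{\ell_1}(\beta')}.
\]
Take $M'$ thresholds equal to $\beta$ and $M''$ equal to $1-\beta'$. The values quoted for the square follow from $Q_x(\theta)=2\theta-1$ and from $Q_{x+y}(\theta)=\sqrt{8\theta}-2$ for $\theta\le\frac12$.

In geometry (B), $\mu$ is uniform on three chords of lengths $\frac32,\frac52,\frac32$ at $y=-1,0,1$. Thus $Q_y=0$ on $(\frac3{11},\frac8{11})$, $Q_y=1$ on $(\frac8{11},1)$, and $Q_x(\theta)=\frac{11}6(\theta-\frac12)$ for $|\theta-\frac12|\le\frac9{22}$. With $\theta=(\frac34,\frac13,\frac13)$, $\ell_2=y$ and $\ell_1=x$, the two sums are $1$ and $-\frac{11}{72}$. \eop

Define $\gamma_{2j}=Q_{\ell_2}(\theta_j-4\delta)-\delta$ and $\gamma_{1j}=Q_{\ell_1}(1-\theta_j-4\delta)-\delta$. By Lemma 1 we can fix $0<\delta\le1/50$ and $v>0$ such that $4\delta<\theta_j<1-4\delta$ and
\begin{equation}\label{S:gain}
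\sum_j\gamma_{1j}\ge2v,\qquad\sum_j\gamma_{2j}\ge2v .
\end{equation}
The closed half-space $\{\ell_2\le\gamma_{2j}\}$ has $\mu$-measure below $\theta_j-4\delta$. For large $R$ it therefore contains a fraction of $\sN$ below $\theta_j-3\delta$. The same reasoning applies to $\ell_1$. Using $\sN=-\sN$, we obtain for every $A\subset\sN$:
\begin{equation}\label{S:pull}
\begin{aligned}
|A|>(\theta_j-3\delta)\nu\ &\Rightarrow\ A\text{ contains points }z^\pm\text{ with }\pm\ell_2(z^\pm)\ge\gamma_{2j},\\
|A|>(1-\theta_j-3\delta)\nu\ &\Rightarrow\ A\text{ contains points }z^\pm\text{ with }\pm\ell_1(z^\pm)\ge\gamma_{1j}.
\end{aligned}
\end{equation}

Consider the odd function of period $4$ that equals $0$ on $[0,\theta_j-\delta]$ and at $2$, equals $1$ on $[\theta_j+\delta,\frac32]$, and is linear in between. Let $f_j$ be a Fej\'er mean of it with uniform error at most $\delta$. Then $f_j$ has the form~\eqref{eq:f} and $|f_j|\le1$. For $|u|\le\frac32$,
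\begin{equation}\label{S:f}
f_j(u)<-\delta\ \Rightarrow\ u<-\theta_j+\delta,\qquad f_j(u)<1-\delta\ \Rightarrow\ u<\theta_j+\delta .
\end{equation}
We set $q=\delta/8$. The amplitude $a$ is chosen below, subject to $1+1/a\in4\Z$.

\section{The emission record}

We call \emph{ideal} the unperturbed dynamics in which interaction, detuning and decay are switched off during the pulses, so that pulses are exact rotations. Restoring these terms is a perturbation of the allowed kind, with strength at most $C_R$ times the pulse duration. It therefore suffices to prove the Theorem for perturbations of the ideal dynamics. From now on $\eta$ is measured from that dynamics.

Attach to each atom $p$ one bit $e_p(s)$ for each step $s$, initially $0$. During the first wait of step $s$, multiply the jump operator $\sigma^-_p$ of spontaneous emission by the flip of this bit. The reduced dynamics of the atoms is unchanged, and $\eta$ changes by at most a constant factor. The bits remain classical and are not touched outside their interval. Define
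\begin{equation}
\zeta_p(s)=\frac{2e_p(s)}{1-q}-1,\qquad u_k(s)=\frac{\bar\zeta_k(s)}{a}.
\end{equation}

During part (i) of an ideal step, operators diagonal in the $\sigma^z_p$ and in the bits remain diagonal. Their evolution is that of independent classical atoms which decay at rate $\Gamma$ and are inverted by the pulse. Their statistics can thus be computed by conditioning on the initial values $z_p=\pm1$ of the $\sigma^z_p$. The mean occupation changes as $n\to q(1-qn)$, so
\begin{equation}\label{S:means}
\E[\zeta_p\,|\,z]=z_p,\qquad\E[\sigma^z_p\text{ after part (i)}\,|\,z]=-(1-q)^2-q^2z_p .
\end{equation}

To remove the alternating sign, put $\tilde u(s)=(-1)^{\lfloor s/M\rfloor}u(s)$ for $s\ge1$ and $\tilde u(0)=u(0)+1+1/a$. Let
\[
w_p(s)=f_{s\bmod M}\big(\tilde u_p(s)\big)\quad(s\ge0),\qquad w_p(-1)=1 .
\]
The shift at $s=0$ is a multiple of the period of $f_0$. In the ideal dynamics no photon is emitted during the very first wait, so $\tilde u(0)=1$.

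Divide the box into half-open cubes of side $\varepsilon$, where $1/\varepsilon$ is an integer. A cube containing atoms is called a \emph{cell}. A cell is \emph{faulty} at step $s\ge0$ if it contains an atom $k$ with
\begin{equation}\label{S:fault}
|\tilde u_k(s)-\bar w_k(s-1)|>\delta .
\end{equation}

\section{A single step}

\textbf{Lemma 2.} \emph{If $a$ and then $\varepsilon$ are small enough, the following holds in the ideal dynamics. For every state of the atoms at the beginning of step $s-1\ge0$, a given cell is faulty at step $s$ with probability at most $P_R$, where $P_R\to0$ as $R\to\infty$.}

\emph{Proof.} We write $\zeta_p$, $u_p$, $f$ and $c_l$ for the quantities of step $s-1$. If this step ends a period, the additional $\pi$ pulse only reverses $\sigma^z$, and the definition of $\tilde u$ accounts for that. By Eq.~\eqref{eq:par}, the precession angle of atom $p$ during $\tau'$ in the absence of decay is the operator
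\begin{equation}\label{S:phi}
\hat\phi_p=\tau'(\Delta+J\nu\bar n_p)=\frac{\pi}{2q^2a}\big[\bar\sigma^z_p+(1-q)^2\big].
\end{equation}

\emph{1. Classical spins.} From the record, define vectors $\bm S^0_p=(0,0,-(1-q)^2-q^2\zeta_p)$. Their $z$ component lies in $[-1,-1+2q]$. Evolve them through parts (ii) and (iii) as follows. A pulse rotates all vectors by its angle. A wait rotates $\bm S_p$ about $z$ by the angle $\phi_p$ obtained from Eq.~\eqref{S:phi} by replacing $\bar\sigma^z_p$ with the current $\bar S^z_p$. At each stage $\bm S_p=O_p\bm S^0_p$, where the rotation $O_p$ is a function of the record.

In this paragraph the implied constants are independent of $a$, $R$ and the record. Throughout part (ii), the transverse component of $\bm S_p$ has length at most $a\sum_l|c_l|$. Each pulse thus changes $S^z_p$ by $O(a^2)$, and in every wait $\phi_p=-\pi u_p/2+O(a)$. Pulse $l$ adds $ac_lS^{0,z}_p+O(a^3)$ to $S^x_p+iS^y_p$ and is followed by $l$ waits. At the end of part (ii) we therefore have $S^y_p=-aS^{0,z}_pf(u_p)+O(a^2)$. Part (iii) turns $S^y_p$ into $S^z_p$, so the final vectors satisfy
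\begin{equation}\label{S:cl}
|S^z_p/a-f(u_p)|\le2q+O(a)\le\delta/2
\end{equation}
for small $a$. We now fix $a$. By Eq.~\eqref{S:geo}, at every stage and for every record,
\begin{equation}\label{S:lip}
\|O_{p+g}-O_p\|\le C/R .
\end{equation}

\emph{2. The state after part (i).} Let $\psi$ be a purification of the joint state of atoms and bits after part (i). Functions of the record act on it as diagonal operators. They commute with all atomic operators and with the rest of the step. Put $\bm\xi_p=\bm\sigma_p-\bm S^0_p$ and $b=\lfloor\sqrt R\rfloor$. We claim that, for each component $\alpha=x,y,z$,
\begin{equation}\label{S:block}
\Big\|\frac1b\sum_{i=0}^{b-1}\xi^\alpha_{p+ig}\,\psi\Big\|^2\le\frac Cb .
\end{equation}
For $\alpha=z$, the terms are bounded and, conditionally on the initial configuration, independent. They have mean zero by Eq.~\eqref{S:means}, which proves the claim.

For the transverse components we use the exact solvability of Ising dynamics with local decay~\cite{FossFeig}. Let $k\ne p$. During a wait, the Heisenberg generator preserves the space of operators $\sigma^+_k\sigma^-_pY$ with $Y$ diagonal on the other atoms. The detuning and the term $n_kn_p$ commute with such operators. The generator acts on $Y$ as the classical decay generator plus multiplication by $-\Gamma+i\sum_hJ_hn_h$, where $J_h=2(V_{kh}-V_{ph})\in\{0,\pm J\}$. This action is a sum of single-atom terms. The $\pi$ pulse exchanges $\sigma^+$ with $\sigma^-$ and $n_h$ with $1-n_h$. By the Feynman--Kac formula, part (i) therefore maps
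\begin{equation}
\sigma^+_k\sigma^-_p\ \mapsto\ q^2\,\sigma^-_k\sigma^+_p\prod_{h\ne k,p}\E_{n_h}\big[\rme^{iJ_h(t_2-t_1)}\big].
\end{equation}
Here $t_1$ and $t_2$ are the times that a classical atom with initial occupation $n_h$ spends excited during the two waits. For either initial occupation, the law of $t_2-t_1$ has an absolutely continuous part. Each factor with $J_h\ne0$ thus has modulus at most some $\chi<1$, which depends only on $J/\Gamma$ and $q$. By Eq.~\eqref{S:geo}, $|\av{\sigma^+_k\sigma^-_p}|\le\chi^{R|k-p|}$ for distinct atoms of the segment in Eq.~\eqref{S:block}. Summing the geometric series gives that bound for $\sigma^\pm$, and hence for $\alpha=x,y$.

It follows that, at every stage,
\begin{equation}\label{S:weighted}
\Big\|\frac1\nu\sum_{p\in k+\sN}(O_p\bm\xi_p)^\alpha\,\psi\Big\|=o(1).
\end{equation}
Indeed, by Eqs.~\eqref{S:geo} and~\eqref{S:lip}, the weights $\omega_p=\nu^{-1}\mathbf 1_{p\in k+\sN}\,O_p$ obey $\sum_p\|\omega_{p+g}-\omega_p\|\le C/R$ for every record. Replacing each $\bm\xi_p$ by its average over the segment starting at $p$ thus changes the operator by at most $Cb/R$ in norm. After this replacement, Eq.~\eqref{S:block} and the triangle inequality give the bound $Cb^{-1/2}$.

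\emph{3. Decay during a short wait.} Let $\Phi$ be the Heisenberg map of a wait of length $\tau'$, and let $W'$ be an isometry with $\Phi(A)=W'^\dagger AW'$. As in part 2 of the proof,
\[
\Phi(\sigma^+_p)=\rme^{(i\Delta-\Gamma/2)\tau'}\sigma^+_p\prod_{h\in p+\sN}\Big[1-n_h+n_h\,\E\,\rme^{iJ\min(t_h,\tau')}\Big],
\]
where $t_h$ is exponentially distributed with rate $\Gamma$. Each factor differs from $\rme^{iJ\tau'n_h}$ by at most $J\Gamma\tau'^2$. Since $\tau'\le C/\nu$, we get $\|\Phi(\sigma^\pm_p)-\sigma^\pm_p\rme^{\pm i\hat\phi_p}\|\le C/\nu$. Also $\|\Phi(n_p)-n_p\|\le C/\nu$. For any $A$ and $B$, expanding the square gives
\[
\|AW'-W'B\|^2\le\|\Phi(A^\dagger A)-B^\dagger B\|+2\|B\|\,\|\Phi(A)-B\| .
\]
Consequently,
\begin{equation}\label{S:inter}
\|\sigma^z_pW'-W'\sigma^z_p\|=o(1),\qquad\|\sigma^\pm_pW'-W'\sigma^\pm_p\rme^{\pm i\hat\phi_p}\|=o(1).
\end{equation}

\emph{4. Comparison with the classical spins.} Let $W$ be the product of the pulse unitaries and wait isometries from the start of part (ii) to a given stage. Define
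\[
D=\max_{p,\alpha}\big\|\sigma^\alpha_pW\psi-W(O_p\bm\sigma_p)^\alpha\psi\big\| .
\]
By Eq.~\eqref{S:weighted},
\begin{equation}\label{S:close}
\|(\bar\sigma^z_k-\bar S^z_k)W\psi\|\le D+o(1).
\end{equation}
Initially $D=0$. A pulse rotates both terms in the definition of $D$ in the same way, and multiplies $D$ by at most $\sqrt3$. For a wait, note that $\hat\phi_p$ and $\phi_p$ commute. Hence
\[
\|(\rme^{\pm i\hat\phi_p}-\rme^{\pm i\phi_p})W\psi\|\le\|(\hat\phi_p-\phi_p)W\psi\|\le CD+o(1).
\]
By Eq.~\eqref{S:inter}, the vector $\sigma^\pm_pW'W\psi$ is then within $CD+o(1)$ of $W'W\rme^{\pm i\phi_p}(O_p\bm\sigma_p)^\pm\psi$. Likewise $\sigma^z_pW'W\psi$ is within $D+o(1)$ of $W'W(O_p\bm\sigma_p)^z\psi$. This is exactly the update of $O_p$, so the wait replaces $D$ by at most $CD+o(1)$. The number of stages is independent of $R$. Thus $D=o(1)$ at the end of the step.

\emph{5. The next record.} Given the earlier record and the configuration at the end of step $s-1$, the variables $\zeta_p(s)$ are independent, with means given by Eq.~\eqref{S:means}. Together with Eq.~\eqref{S:close}, this shows that $\bar\zeta_k(s)-\bar S^z_k$ is $o(1)$ in mean square. By Eq.~\eqref{S:cl}, the oddness of $f$ and Chebyshev's inequality,
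\[
\Pr\big[\,|\tilde u_k(s)-\bar w_k(s-1)|>3\delta/4\,\big]=o(1)
\]
for each atom $k$. The difference in this formula is the neighborhood average of a quantity bounded by $3/a$. By Eq.~\eqref{S:geo} it varies by at most $3C_0d\varepsilon/a$ within a cell. For small $\varepsilon$ this is below $\delta/4$, so it suffices to test one atom of the cell. \eop

We fix $\varepsilon$ so that, in addition, $\ell_1$ and $\ell_2$ vary by at most $v/2$ within a cell.

\section{Correlations between faults}

The next lemma includes the perturbation. Its proof uses an expansion of the type familiar from fault tolerance with coherent noise~\cite{Terhal}.

\textbf{Lemma 3.} \emph{There are constants $C$ and $C_R$ such that, if $P=P_R+C_R\eta\le1$, every finite set $\sS$ of pairs (cell, step) satisfies}
\begin{equation}\label{S:local}
\Pr[\text{all members of }\sS\text{ are faulty}]\le P^{|\sS|/C}.
\end{equation}

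\emph{Proof.} The ideal dynamics has a strict light cone. Given a set $X$, consider operators that are arbitrary on $X$, diagonal on the other sites within distance $r$ of $X$, and trivial elsewhere. The Heisenberg generator of a wait preserves this class, because its Hamiltonian is diagonal and decay maps diagonal operators to diagonal ones. This remains true if perturbations supported inside $X$ are added. Pulses do not enlarge supports. Over two steps, supports therefore grow by at most $r_1=2(K+2)r$.

For a cell $c$, let $U_c$ be the set of atoms within distance $2r_1+3r$ of it. By a greedy choice, $\sS$ has a subset of size at least $|\sS|/C$ with two properties. All its steps have the same parity, and the sets $U_c$ belonging to the same step are more than $r$ apart. A fault at step $s$ depends only on the bits of steps $s-1$ and $s$. These time windows are disjoint for different $s$ of the same parity. By conditioning on earlier bits, it is enough to prove the bound $P^{|\sS|}$ for a separated set $\sS$ of cells at one step $s$. The state at the start of the window is arbitrary if $s\ge1$, and is $\ket{\downarrow\cdots\downarrow}$ if $s=0$.

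Let $\Pi_c$ be the projector onto a fault in $c$. It acts on bits within distance $r$ of $c$. Multiply the perturbation terms that meet $U_c$ by $\lambda_c\in[0,1]$. No term meets two of these sets, and the generator stays of Lindblad form. Let $\Phi_\lambda$ be the Heisenberg map of the window. The probability to be bounded is $F(1,\dots,1)$, where $F(\lambda)=\av{\Phi_\lambda(\prod_{c\in\sS}\Pi_c)}$.

Suppose that $\lambda_c=0$. Then $\Pi_c$ evolves ideally and stays within distance $r+r_1$ of $c$. Denote the result by $E_c$. Apply the light-cone property to the complement of $U_c$, which contains the other projectors and all remaining perturbations. The evolved product of the other projectors stays farther than $r_1+3r$ from $c$. No term of the generator ever meets both supports, so the two factors evolve separately. If $\lambda_c=0$ for all $c$ outside a subset $\sS'$, it follows that
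\[
\Phi_\lambda\Big(\prod_{c\in\sS}\Pi_c\Big)=\bigotimes_{c\in\sS\setminus\sS'}E_c\ \otimes\ \Phi_\lambda\Big(\prod_{c\in\sS'}\Pi_c\Big).
\]
For $s\ge1$, each $E_c$ has norm at most $P_R$ once the bits are evaluated in their initial state, by Lemma 2. For $s=0$, the initial state is a product state in which $E_c$ has expectation zero.

Differentiate the last factor once in each $\lambda_c$ with $c\in\sS'$. By Duhamel's formula, this inserts the perturbation belonging to each such $c$ once, at an integrated time, between completely positive unital maps. The derivative thus has norm at most $(C_R\eta)^{|\sS'|}$. The fundamental theorem of calculus in each variable now gives
\[
F(1,\dots,1)=\sum_{\sS'\subset\sS}\int_{[0,1]^{\sS'}}\Big(\prod_{c\in\sS'}d\lambda_c\,\partial_{\lambda_c}\Big)F\Big|_{\lambda=0\text{ off }\sS'}
\le\sum_{\sS'\subset\sS}P_R^{|\sS|-|\sS'|}(C_R\eta)^{|\sS'|}=P^{|\sS|}.
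\]
\eop

\section{Removal of droplets}

The rest of the proof is classical. It adapts Toom's contour method~\cite{Toom,Gacs,Swart} to two nested levels of error. Multi-level eroders in one dimension are treated in Ref.~\cite{Torma}, and the passage to a finite box follows an idea of Ref.~\cite{Berman}.

We say that atom $k$ has \emph{level} $0$ at step $s$ if $w_k(s)\ge1-\delta$, level $2$ if $w_k(s)<-\delta$, and level $1$ otherwise. Suppose that its cell is not faulty at step $s$, and let $j=s\bmod M$. Let $\beta_1$ and $\beta_2$ be the fractions of its neighbors with levels $1$ and $2$ at step $s-1$. Since $|\tilde u_k(s)|\le1+\delta$, Eq.~\eqref{S:f} applies.

If $k$ has level $2$, then $-\delta-\beta_2\le\bar w_k(s-1)<-\theta_j+2\delta$. If it has level $1$ and $\beta_2=0$, then $1-\delta-\beta_1\le\bar w_k(s-1)<\theta_j+2\delta$. Thus
\begin{equation}\label{S:levels}
\text{level }2\ \Rightarrow\ \beta_2>\theta_j-3\delta,\qquad
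\text{level }1\ \Rightarrow\ \beta_2>0\ \text{ or }\ \beta_1>1-\theta_j-3\delta .
\end{equation}

Extend the record periodically to all of space. A \emph{vertex} is a pair $x=(c,m)$ such that the cell $c$ contains an atom of nonzero level at step $mM-1$. Its level is the largest level in $c$ at that step, and $\ell_i(x)$ is evaluated at the center of $c$. There are no vertices with $m=0$. A vertex is a \emph{sink} if some cell within distance $Mr$ of $c$ is faulty at one of the steps $(m-1)M,\dots,mM-1$.

From a vertex $x$ that is not a sink, choose an atom of largest level and follow neighbors backwards for $M$ steps, using Eqs.~\eqref{S:levels} and~\eqref{S:pull}. Do this once with the displacements $z^+$ and once with $z^-$. If a neighbor of level $2$ appears on the way, continue from it through atoms of level $2$. By Eq.~\eqref{S:gain} and the choice of $\varepsilon$, we obtain two \emph{children} $x^\pm$. They are vertices at time $m-1$, lie within a bounded distance of $x$, and have the following properties.
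\begin{itemize}
\item[(a)] If $x$ has level $2$, then so do $x^\pm$, and $\pm[\ell_2(x^\pm)-\ell_2(x)]\ge v$.
\item[(b)] If $x$ has level $1$, then either $x^+=x^-$ has level $2$, or $\pm[\ell_1(x^\pm)-\ell_1(x)]\ge v$.
\end{itemize}
Join each such vertex to its children by undirected edges. Sinks have no children. Let $v'\ge v$ bound the change of $\ell_1$ and $\ell_2$ across any edge, and put $\kappa=1+v'/v\ge2$. We will use the following observation for $i=1,2$.
\begin{itemize}
\item[(c)] If the total change of $\ell_i$ along a walk is not positive, and all but $n'$ of its edges increase $\ell_i$ by at least $v$, then the walk has at most $\kappa n'$ edges.
\end{itemize}

\textbf{Lemma 4.} \emph{Every vertex is the start of a walk which, for some $n\ge1$, has $n$ vertices counted with repetition and visits at least $n/(2\kappa^2)$ distinct sinks.}

\emph{Proof.} We begin with a general fact. Consider a finite graph in which some vertices are called active. Each active vertex $x$ is joined to two vertices $x^\pm$ of earlier time, which may coincide, and all other edges join inactive vertices. An \emph{island} is a connected component of the inactive subgraph. For active $x$, a \emph{forward edge} is a move $x\to x^+$ or $x^-\to x$, and a \emph{fork} is a move $x^\pm\to x\to x^\mp$. A \emph{passage} is a walk, possibly of length zero, within an island.

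We claim that any two connected vertices $y,z$ are joined by a walk made of forward edges, $F$ forks and $F+1$ passages through distinct islands, for some $F\ge0$. Moreover, every visit to an inactive vertex belongs to a passage.

We use induction on the number of active vertices. If there are none, one passage suffices. Otherwise let $x$ be an active vertex of latest time. Its only neighbors are $x^\pm$. If $y=x$, begin with $x\to x^+$ and replace $y$ by $x^+$. If $z=x$, end with $x^-\to x$ and replace $z$ by $x^-$. Now delete $x$. If $y$ and $z$ remain connected, use the induction hypothesis. If not, they lie in two different components, each containing one child of $x$. Use the hypothesis in both and join the two walks by the fork at $x$. This gives $F_1+F_2+1$ forks and $F_1+F_2+2$ distinct islands, proving the claim.

Take the finite graph formed by a given vertex $x_0$ and its descendants. Let $G$ be the subgraph consisting of the sinks and the vertices of level $2$.

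First apply the claim to $G$, with the non-sinks active. The islands are then single sinks. Given two vertices in a component of $G$, order them so that $\ell_2(z)\le\ell_2(y)$. By (a), only fork edges can fail to increase $\ell_2$ by $v$. By (c), the two vertices are joined by a walk that visits $i\ge1$ distinct sinks and has at most $2\kappa(i-1)$ edges. The reversed walk has the same properties, so the order of the endpoints no longer matters.

Next apply the claim to the whole graph, with $y=z=x_0$ and with the vertices outside $G$ active. The islands are now the components of $G$. Replace each passage by a walk of the kind just constructed. Since the islands are distinct, the resulting closed walk visits $I\ge F+1$ distinct sinks, and its passages have at most $2\kappa(I-F-1)$ edges in total. By (b), every forward edge between two active vertices increases $\ell_1$ by at least $v$. At most $2(F+1)$ forward edges enter or leave a passage. The number of exceptional edges is therefore at most
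\[
2F+2(F+1)+2\kappa(I-F-1)\le2\kappa I-2 .
\]
By (c), the walk has fewer than $2\kappa^2I$ vertices. \eop

\section{Proof of the Theorem}

Let $n_0=\lfloor L/C\rfloor$, with $C$ so large that a walk of $n_0$ vertices, together with the cells that decide whether they are sinks, cannot wrap around the box. Fix a starting point and $n\le n_0$. There are at most $C^n$ possible walks with $n$ vertices, and $2^n$ ways to mark vertices on each. A sink requires a fault at one of at most $C$ places, and each fault serves at most $C$ sinks. By Lemma 3, the probability that one of these walks visits at least $n/(4\kappa^2)$ distinct sinks is at most $\vartheta^n$, where
\[
\vartheta=CP^{1/C}.
\]

Suppose that $(c,m)$ is a vertex, and take the walk of Lemma 4. If it has $n\le n_0$ vertices, the last bound applies. Otherwise, cover it by at most $2n/n_0$ segments of exactly $n_0$ vertices. One segment visits at least $n_0/(4\kappa^2)$ distinct sinks. Up to periodic translations, it has at most $m(L/\varepsilon)^d$ possible starting points. Hence, if $\vartheta<1$,
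\begin{equation}\label{S:peierls}
\Pr[(c,m)\text{ is a vertex}]\le P_*:=\frac{\vartheta}{1-\vartheta}+m\Big(\frac L\varepsilon\Big)^d\vartheta^{n_0}.
\end{equation}

Let $m\ge1$. If the cell of atom $k$ is not faulty at step $mM$, then $|\tilde u_k(mM)-1|$ is at most $2\delta$ plus twice the fraction of neighbors with nonzero level at step $mM-1$. In every case it is at most $3/a$.

It remains to relate the record to the atoms. In the ideal dynamics, the Heisenberg evolution of $\zeta_p(mM)$ through its wait acts only on atom $p$ and its bit. Duhamel's formula and Eq.~\eqref{S:means} therefore give $|\E\,\zeta_p(mM)-\av{\sigma^z_p(mT)}|\le C\eta$. Combining these estimates with Lemma 3 for a single cell, we find
\begin{equation}
\Big|\frac{(-1)^m}{a}\av{\bar\sigma^z_k(mT)}-1\Big|\le2\delta+2P_*+\frac3aP^{1/C}+\frac{C\eta}{a}.
\end{equation}

None of the constants in this inequality depends on $R$. By Lemma 2, $P=P_R+C_R\eta$ can be made as small as we wish by taking first $R\ge R_0$ and then $\eta\le\eta_0(R)$. We choose them so that $\vartheta^{n_0}\le\rme^{-2L}$ for all large $L$, and so that
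\[
\frac{2\vartheta}{1-\vartheta}+\frac3aP^{1/C}+\frac{C\eta}a\le\frac1{25}.
\]
For $m\le\rme^L$, the remaining part of $2P_*$ is at most $2(L/\varepsilon)^d\rme^{-L}$, which is below $1/50$ for $L\ge L_0$. Since $2\delta\le1/25$, the total is at most $1/10$. This proves Eq.~\eqref{eq:main}. \eop

The last $\pi$ pulse of each period entered only through the sign in the definition of $\tilde u$. If it is omitted in any set of periods, the same proof applies, with the exponent in $(-1)^m$ replaced by the number of such pulses applied up to time $mT$. This gives the bistability stated in the main text.

\end{document}
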